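\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mechanism Design with Strategic Mediators and Money}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study public decisions with payments, when agents reach the mechanism through strategic mediators and each mediator maximizes the total utility of the agents below him. We characterize all the incentive compatible mechanisms, deterministic or randomized. Suppose that the smallest number of direct subordinates in a hierarchy of mediators is $f$. Then a decision rule is implementable exactly when its lottery is the gradient of a \emph{convex polynomial of degree less than $f$} in the total valuation of the hierarchy. The depth of the hierarchy plays no role. The characterization extends to every prescribed family of possibly overlapping coalitions, with $f$ replaced by a linear algebraic parameter of the family.

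The cost of mediation thus becomes a question about approximation by polynomials, which we answer up to logarithmic factors. With $n$ agents, $m$ alternatives and values between $0$ and $1$, the optimal welfare loss under a single hierarchy is $\widetilde\Theta(\min\{n,n\sqrt m/f\})$. Under one level of equal mediators of at least logarithmic size it is $\widetilde\Theta(\min\{n,\sqrt m\})$.

We then revisit facility location on trees, for which Babaioff, Feldman and Tennenholtz~\cite{BFT} showed that without money one level of mediators costs a factor of $2$, and more levels rule out every finite ratio under ex-post incentive compatibility. With money, one level costs nothing, and for any greater depth the optimal ratio is $1+\Theta(1/f)$ for every $f\ge3$.
\end{abstract}

\section{Introduction}

When agents can be charged, the VCG mechanism makes the best public decision and gives every agent a dominant strategy to be truthful. This guarantee concerns agents who act alone. It fails once somebody speaks for a group and looks after the group as a whole, and most large organizations are built out of such speakers.

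Consider a university that has to choose a site for a new library. The faculty members tell their department chairs how much they value each site, the chairs report to the deans, and the deans report to the provost. The provost picks a site, and may charge the budgets of individual faculty members. A chair or a dean has no preferences of his own, but he is willing to distort the reports if this helps his people, taking their charges into account. \emph{Which decision rules can the provost implement? How much welfare has to be given up, and does the loss compound with every layer of the organization?}

Babaioff, Feldman and Tennenholtz~\cite{BFT} introduced a general framework for such questions.\footnote{As in~\cite{BFT}, an agent is ``she'' and a mediator is ``he''.} They analyzed one setting within it, facility location on a tree without money, and left other settings open. With one level of mediators they found that the best competitive ratio is $3$ for deterministic mechanisms and $2$ for randomized ones. With more levels, no ex-post incentive compatible (IC) mechanism has a finite ratio, and even under a much weaker solution concept the ratio grows exponentially with the depth.

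There is reason to doubt that money helps. A mediator behaves like a coalition with side payments. No efficient mechanism withstands such coalitions~\cite{GL}, and on rich domains a mechanism that withstands every \emph{pair} of agents is constant~\cite{Schummer}. However, the designer of an organization does not face every coalition, only those that have a mediator. We determine exactly what this difference makes possible.

Our setting is the standard one for public decisions. There are $n$ agents and $m$ alternatives, every agent has a private value between $0$ and $1$ for every alternative, and utilities are quasi-linear. A \emph{top mediator} is one who reports directly to the center. The \emph{fan-out} of his hierarchy is the smallest number of direct subordinates of any mediator in it.\footnote{A mediator with a single subordinate has the same interests as that subordinate, and we identify the two.}

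\begin{theorem}\label{th:intro-char}
Assume that every agent is under some mediator. A randomized decision rule can be made ex-post IC by payments if and only if the following holds for every top mediator and all fixed reports from outside his hierarchy. The lottery over the alternatives is $\nabla W(s)$, where $s$ is the sum of the valuations of his agents, and $W$ is a convex polynomial whose degree is less than the fan-out of his hierarchy.
\end{theorem}

Convexity is the familiar condition for truthfulness of a single player~\cite{Rochet}. The whole effect of the hierarchy is a bound on the degree. In particular, a deterministic mechanism has to ignore every agent who is under a mediator, and a single mediator with two subordinates silences the entire hierarchy to which he belongs. On the other hand, adding layers imposes no further restriction as long as the fan-out is maintained.

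Our proof does not need the coalitions to be nested. For an arbitrary family of coalitions we define a parameter called its \emph{order}, and prove the same characterization with the order in place of the fan-out (Theorem~\ref{th:char}). This covers, for example, citizens who are organized both by district and by profession.

We next ask how well such rules can perform. The \emph{loss} of a mechanism is the worst case difference between the optimal total value and the expected total value of the chosen alternative. Every mechanism has loss at most $n$, and one that ignores the reports has loss at least $n/2$. Logarithms are to base $2$.

\begin{theorem}\label{th:intro-loss}
Suppose that there are $k$ top mediators, each heading a hierarchy of any depth with $b=n/k$ agents and fan-out $f$. Every ex-post IC mechanism has loss $\Omega(\min\{n,\sqrt m\cdot b/f\})$. If $k=1$ or $f\ge7\log(nm)$, then some ex-post IC mechanism has loss $O(\sqrt m\cdot(b/f)\cdot\log^2(nm))$.
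\end{theorem}

With a single level of mediators we have $b=f$, so the society as a whole loses only about $\sqrt m$ times the largest value of \emph{one} agent. The square root is the one in the approximate degree of the OR function. Our lower bound follows from a lower bound on approximate degree, and for the upper bound we show that an approximation of almost the same degree can be made the gradient of a convex function.

Finally, we return to the problem of~\cite{BFT}.

\begin{theorem}\label{th:intro-trees}
Consider facility location on a tree, with payments. For one level of mediators there is a deterministic two-sided IC mechanism that is optimal. For hierarchies of any depth with fan-out at least $f\ge3$ there is a randomized ex-post IC mechanism with a competitive ratio of $1+O(1/f)$. Already for two levels of mediators the ratio $1+1/(5f)$ cannot be guaranteed, and for $f=2$ no constant ratio can be guaranteed.
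\end{theorem}

Our results have two limitations that should be kept in mind. Participation is compulsory, that is, we do not impose individual rationality. In addition, payments are counted as transfers and not as a loss of welfare, and we make no attempt to keep them small. Remark~\ref{re:budget} gives a condition under which they can be made to sum to zero. The lower bounds apply to all mechanisms, with or without such properties.

\subsection{Related Work}

The model of benevolent strategic mediators is from~\cite{BFT}. Intermediaries in markets were studied by Feldman et al.~\cite{FMMP}, Feldman and Gonen~\cite{FG}, Aggarwal et al.~\cite{ABGP} and Liu et al.~\cite{LRTWZ}. Bahrani et al.~\cite{BGR} study auctions whose bidders are groups, and require truthfulness of the individual members. These works concern the sale of goods through one level of intermediaries.

The closest results on collusion are negative. Green and Laffont~\cite{GL} showed that Groves mechanisms can be manipulated by coalitions. Schummer~\cite{Schummer} showed that on rich domains only constant rules are immune to bribes between two agents, and Goldberg and Hartline~\cite{GH} showed that collusion-resistant auctions are essentially posted prices. Positive results are known for domains with two values~\cite{MPW}, and in Bayesian models~\cite{CheKim}. Cr\'emer~\cite{Cremer} considers coalitions whose members do not know each other's types. We keep dominant strategies, a full-dimensional domain and fully informed coalitions, and restrict only the family of coalitions. For individual deviations, the basic characterizations are those of Roberts~\cite{Roberts} and Rochet~\cite{Rochet}.

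Two of our ideas come from the literature on balanced budgets. Laffont and Maskin~\cite{LM} and Walker~\cite{Walker} test whether a Groves mechanism can be balanced by taking a mixed derivative or difference with respect to all the agents. We apply this test to every linear relation among the coalitions. Conversely, Groves and Loeb~\cite{GrovesLoeb} balance the budget for quadratic valuations by charging each term to agents who do not affect it, and Liu and Tian~\cite{LT} treat more general valuations. Our payments extend this device to many coalitions at once. These works fix the efficient rule and ask which domains allow it, while we fix the domain and find all the rules. Nath and Sandholm~\cite{NS} study the additive welfare loss caused by budget balance, without coalitions.

Choosing the lottery as the gradient of a convex function of the total valuation is the maximal-in-distributional-range approach~\cite{DD}, of which the exponential mechanism is an example~\cite{HK}. The use of Chebyshev polynomials to approximate OR is due to Nisan and Szegedy~\cite{NisanSzegedy}. Our lower bound on the loss relies on theorems of Paturi~\cite{Paturi} and of Ben-David et al.~\cite{BBGK}.

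\section{Model and Solution Concept}\label{sec:model}

There is a set $N$ of $n\ge2$ agents, and there are $m\ge2$ alternatives. Agent $i$ has a private valuation $v_i\in(0,1)^m$.\footnote{We use the open cube to avoid exceptions at boundary profiles. The mechanisms of Section~\ref{sec:upper} are continuous, and extend to the closed cube with the same guarantees.} A \emph{mechanism} maps a reported profile $v$ to a probability vector $q(v)\in\RR^m$ and to expected payments $p_i(v)\in\RR$. We call $q$ its \emph{rule}. Agents are risk neutral, and the utility of an agent is her value minus her payment. For $C\subseteq N$ let
\[
 s_C(v)=\sum_{i\in C}v_i \qquad\text{and}\qquad U_C(v)=\ip{s_C(v)}{q(v)}-\sum_{i\in C}p_i(v)\enspace.
\]
Thus, $U_C(v)$ is the total utility of $C$ when its reports are true. The \emph{loss} of the mechanism is the supremum over $v$ of $\max_a s_N(v)_a-\ip{s_N(v)}{q(v)}$.

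\paragraph{Solution Concept.} A \emph{coalition structure} is a family $\CC$ of non-empty subsets of $N$ that includes all the singletons. Its members are called \emph{coalitions}.

\begin{definition}
A mechanism is \emph{$\CC$-IC} if no coalition can increase its total utility by changing the reports of its members. That is, for every $C\in\CC$ and all profiles $v,v'$ that agree outside $C$,
\begin{equation}\label{eq:ic}
 U_C(v)\ge U_C(v')+\ip{q(v')}{s_C(v)-s_C(v')}\enspace.
\end{equation}
A rule is \emph{$\CC$-implementable} if it is the rule of some $\CC$-IC mechanism.
\end{definition}

Given a system of mediators, let $\CC$ consist of the singletons and of the set of agents below each mediator. Then $\CC$-IC is the ex-post incentive compatibility of~\cite{BFT}. With one level of mediators it is also their two-sided incentive compatibility, because the reports from outside $C$ in~\eqref{eq:ic} are arbitrary. In these structures any two coalitions are nested or disjoint, and we call every such structure \emph{hierarchical}. The \emph{children} of a coalition in a hierarchical structure are the maximal coalitions strictly contained in it.

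\subsection{The Order of a Coalition Structure}

Call two agents adjacent if some coalition contains both. A \emph{component} of $\CC$ is a connected component of the resulting graph, and it is \emph{non-trivial} if it has at least two agents. Let $\CC_K$ be the family of coalitions contained in a component $K$, and let $\one_C$ be the indicator vector of $C$.

\begin{definition}
A \emph{relation} on a component $K$ is a vector $\gamma\in\RR^{\CC_K}$ such that
\[
 \sum_C\gamma_C\one_C=0\qquad\text{and}\qquad\sum_C\gamma_C\ne0\enspace.
\]
A set $H\subseteq K$ \emph{hits} $\gamma$ if it intersects every $C$ with $\gamma_C\ne0$. The \emph{order} $\tau(K)$ is the smallest size of a set that hits some relation on $K$, and it is $\infty$ if there are no relations.
\end{definition}

A singleton component has infinite order. In a non-trivial component, every coalition $C$ with $|C|\ge2$ gives the relation $\one_C-\sum_{i\in C}\one_{\{i\}}=0$. A single agent $i$ never hits a relation, since coordinate $i$ of the relation would then read $\sum_C\gamma_C=0$. Hence, $2\le\tau(K)\le|K|$ for non-trivial $K$. The next observation is the dual description of the order. We write $\alpha(C)$ for $\sum_{i\in C}\alpha_i$.

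\begin{observation}\label{ob:shares}
A set $H\subseteq K$ hits no relation if and only if there is a vector $\alpha^H\in\RR^K$ such that $\alpha^H(C)=1$ for every coalition $C$ that intersects $H$.
\end{observation}
\begin{proof}
A system of linear equations is unsolvable exactly when some combination of the equations has a zero left hand side and a non-zero right hand side. Here, such a combination is a relation that is hit by $H$.
\end{proof}

\begin{observation}\label{ob:fanout}
In a hierarchical structure, the order of a non-trivial component is its fan-out, that is, the smallest number of children of a non-singleton coalition in it.
\end{observation}

The proof appears in Appendix~\ref{ap:missing}. For an example with overlaps, place the agents in an $f\times f'$ grid with $2\le f\le f'$, and let every row and every column be a coalition. The order is at most $f$, the size of the shorter lines. A set $H$ of fewer than $f$ agents misses some row and some column. Set $\alpha^H_i=1$ on $H$, use the cells of the missed column to correct the sums of the rows that meet $H$, and use the cells of the missed row to correct the columns. By Observation~\ref{ob:shares} the order is exactly $f$.

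\subsection{Convex Functions and Polynomials}

We use two standard facts, whose proofs are also in Appendix~\ref{ap:missing}. Let $\Delta_zW(x)=W(x+z)-W(x)$.

\begin{observation}\label{ob:convex}
Two convex functions on an open convex set that have a common subgradient at every point differ by a constant.
\end{observation}

\begin{observation}\label{ob:frechet}
Let $W$ be continuous near $x^0$. If $\Delta_{z_1}\cdots\Delta_{z_\tau}W(x)=0$ whenever $x-x^0,z_1,\dots,z_\tau$ are small enough, then near $x^0$ the function $W$ is a polynomial of degree less than $\tau$.
\end{observation}

We also use three classical inequalities (see~\cite{Rivlin}). If $p$ is a univariate polynomial of degree at most $D$ and $|p|\le1$ on $[-1,1]$, then $|p'|\le D^2$ on this interval (A.~Markov), $|p'(x)|\le D/\sqrt{1-x^2}$ (Bernstein), and $|p^{(\nu)}(0)|\le D^\nu$ for every $\nu\ge1$ (V.~Markov). We denote by $T_r$ the Chebyshev polynomial of degree $r$.

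\section{Characterization of IC Mechanisms}\label{sec:char}

In this section we prove the following theorem. Together with Observation~\ref{ob:fanout} it gives Theorem~\ref{th:intro-char}.

\begin{theorem}\label{th:char}
Let $\CC$ be any coalition structure. A rule $q$ is $\CC$-implementable if and only if for every component $K$ and all reports $v_{-K}$ of the other agents there is a convex function $W$ on $(0,|K|)^m$ such that:
\begin{compactitem}
 \item $q(v)$ is a subgradient of $W$ at $s_K(v)$, for every $v_K$.
 \item If $K$ is non-trivial, then $W$ is a polynomial of degree less than $\tau(K)$.
\end{compactitem}
\end{theorem}

The theorem assumes no continuity, anonymity or efficiency, and $W$ may depend on $K$ and $v_{-K}$ in any way. A polynomial that takes finitely many values on a cube is constant, and so is the gradient of an affine function. This gives the following corollary, whose second case recovers the impossibility of~\cite{Schummer} in our domain.

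\begin{corollary}
The rule of a $\CC$-IC mechanism does not depend on the reports of a non-trivial component $K$ if the mechanism is deterministic, or if $K$ contains a coalition of size $2$.
\end{corollary}

\subsection{Proof: Polynomial Rules are Implementable}

The goal is to give all the coalitions of a component the same objective, up to terms that they cannot affect. The next lemma holds when the valuations range over any product set, which will be useful in Section~\ref{sec:trees}.

\begin{lemma}\label{le:payments}
Fix a rule $q$, a component $K$ and reports $v_{-K}$. Assume that a function $F$ of $v_K$ satisfies the following conditions.
\begin{compactenum}[(i)]
 \item $F(v)\ge F(v')+\ip{q(v')}{s_K(v)-s_K(v')}$ for all $v_K$ and $v'_K$.
 \item $F=\sum_HF_H$, where the sum is over the sets $H\subseteq K$ with $|H|<\tau(K)$, and $F_H$ depends only on $v_H$.
\end{compactenum}
Then there are payments for the agents of $K$ under which~\eqref{eq:ic} holds for every $C\in\CC_K$.
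\end{lemma}
\begin{proof}
Take the vectors $\alpha^H$ of Observation~\ref{ob:shares}, and charge agent $i\in K$
\[
 p_i(v)=\ip{v_i}{q(v)}-\sum_H\alpha^H_iF_H(v)\enspace.
\]
For $C\in\CC_K$ we get $U_C-F=\sum_H(\alpha^H(C)-1)F_H$. The terms in which $H$ intersects $C$ vanish, and the others do not depend on $v_C$. Therefore, $U_C(v)-U_C(v')=F(v)-F(v')$ whenever $v$ and $v'$ agree outside $C$, and~\eqref{eq:ic} follows from (i).
\end{proof}

Given $W$ as in Theorem~\ref{th:char}, let $F(v)=W(s_K(v))$. Condition (i) is the subgradient inequality. Condition (ii) is trivial for a singleton component. For any other component it holds because a monomial of degree less than $\tau(K)$ involves fewer than $\tau(K)$ agents. Applying the lemma to every $K$ and $v_{-K}$ yields a $\CC$-IC mechanism.

\subsection{Proof: Implementable Rules are Polynomial}

Fix a $\CC$-IC mechanism, a component $K$ and reports $v_{-K}$. Consider a coalition $C\in\CC_K$ and fix $v_{-C}$. Applying~\eqref{eq:ic} in both directions shows that $U_C$ depends on $v_C$ only through $s_C$. Moreover, as a function of $s_C\in(0,|C|)^m$ it has the subgradient $q(v)$ at every point $s_C(v)$, and so it is convex. This already proves the theorem when $K$ is a singleton, and we now assume that $K$ is non-trivial.

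Let $G_C(v)$ be the set of all subgradients of this convex function at $s_C(v)$. Then $q(v)\in G_C(v)$, and $G_C(v)$ is determined by $s_C(v)$ and $v_{-C}$.

\begin{lemma}\label{le:common}
There is a set-valued map $G$ on $(0,|K|)^m$ such that $G_C(v)=G(s_K(v))$ for every $C\in\CC_K$ and every $v_K$.
\end{lemma}
\begin{proof}
Let $i\in C$. As functions of $v_i$ alone, $U_{\{i\}}$ and $U_C$ are convex and have the common subgradient $q(v)$. By Observation~\ref{ob:convex} they differ by a constant. The subgradients of a convex function at a point are determined by its values near the point, so $G_{\{i\}}(v)=G_C(v)$. Since $K$ is connected, $G_C(v)$ is the same set for all $C\in\CC_K$.

It follows that this set does not change when we add a vector to the valuation of one agent and subtract it from the valuation of an adjacent agent. Any change of $v_K$ that preserves $s_K$ is a composition of such transfers along the edges of a spanning tree of $K$. If the change is small, then so are the transfers, and all the intermediate profiles are in the domain. Hence, the set is locally constant on $\{v_K\mid s_K(v)=s\}$. This domain is convex, so the set is constant on it.
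\end{proof}

\begin{lemma}\label{le:local}
Near every point of $(0,|K|)^m$, the map $G$ is single-valued and equals the gradient of a convex polynomial of degree less than $\tau(K)$.
\end{lemma}
\begin{proof}
Let the point be $s^0=s_K(v^0)$. Pick an agent $i\in K$, and for $s$ near $s^0$ let
\[
 W(s)=U_{\{i\}}(v^0_i+s-s^0,\,v^0_{-i})\enspace.
\]
The function $W$ is convex, and hence continuous. By Lemma~\ref{le:common} its set of subgradients at $s$ is $G(s)$. For $v_K$ in a small box around $v^0_K$ and for $C\in\CC_K$, define $h_C(v)=U_C(v)-W(s_K(v))$. As functions of $v_C$, both terms are convex and have the subgradient $(q(v),\dots,q(v))$. By Observation~\ref{ob:convex}, $h_C$ does not depend on $v_C$.

Let $H$ be a set of $\tau(K)$ agents that hits a relation $\gamma$. Since $U_C=\sum_{j\in C}U_{\{j\}}$, we have $\sum_C\gamma_CU_C=0$, that is,
\[
 \Big(\sum_C\gamma_C\Big)\cdot W(s_K(v))=-\sum_C\gamma_Ch_C(v)\enspace.
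\]
For each $j\in H$ in turn, take the difference of both sides with respect to adding a small vector $z_j$ to $v_j$. Every term on the right is independent of the valuation of some agent of $H$, so the right hand side becomes zero. The left hand side becomes a non-zero multiple of $\big(\prod_{j\in H}\Delta_{z_j}\big)W$, evaluated at $s_K(v)$. The lemma now follows from Observation~\ref{ob:frechet}.
\end{proof}

Polynomials that agree on an open set are identical, and the cube $(0,|K|)^m$ is connected. Therefore, $G$ is the gradient of a single polynomial of degree less than $\tau(K)$. By Lemma~\ref{le:local} the Hessian of this polynomial is positive semidefinite throughout the cube. This completes the proof of Theorem~\ref{th:char}.

\section{Nearly Efficient IC Mechanisms}\label{sec:upper}

In this section we assume that $\CC$ has a non-trivial component, since otherwise VCG is optimal. Let
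\[
 \tau=\min_K\tau(K)\qquad\text{and}\qquad\rho=\max_K\frac{|K|}{\tau(K)}\enspace,
\]
where $K$ ranges over the non-trivial components. Note that $\tau\le n$ and $\rho\ge1$.

\begin{theorem}\label{th:upper}
For every coalition structure $\CC$ there is a $\CC$-IC mechanism with loss $O(\sqrt m\cdot(n/\tau)\cdot\log^2(nm))$. If $\tau\ge7\log(nm)$, then there is one with loss $O(\sqrt m\cdot\rho\cdot\log^2(nm))$.
\end{theorem}

Both mechanisms are built from a convex polynomial that imitates the maximum function. Let $P$ be the orthogonal projection of $\RR^m$ onto the vectors whose coordinates sum to zero.

\begin{lemma}\label{le:softmax}
There is a constant $c\ge1$ for which the following holds. Let $0<\delta\le1/2$ and $\eta=\delta/(10m)$. Then there is a polynomial $W$ on $\RR^m$, of degree at most $c\sqrt m\,\delta^{-1}\log^2(m/\delta)$, whose gradient $Q$ has these properties:
\begin{compactenum}[(a)]
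 \item $\sum_aQ_a=1$ identically.
 \item On $[-1,2]^m$ we have $Q_a\ge\eta$ for every $a$, and $\nabla^2W\succeq\eta P$.
 \item On $[0,1]^m$ we have $\max_at_a-\ip t{Q(t)}\le5\delta$.
\end{compactenum}
\end{lemma}

The \emph{Polynomial Soft-Max Mechanism (PSM)} sets $\delta=2c\sqrt m\log^2(nm)/\tau$ and uses the rule $Q(s_N(v)/n)$.

The second mechanism starts from a polynomial whose degree may be far above $\tau$. A small component can move the average valuation only slightly, so a short Taylor expansion describes its influence almost perfectly. Formally, the \emph{Truncated Soft-Max Mechanism (TSM)} works as follows:
\begin{compactitem}
 \item Set $\delta=36c\sqrt m\,\rho\log^2(nm)/n$.
 \item Let $K_1,\dots,K_r$ be the non-trivial components, let $K_0$ be the set of the remaining agents, and let $x_j=s_{K_j}(v)/n$.
 \item Expand $Q(x_0+x_1+\dots+x_r)$ into monomials. Delete every monomial whose degree in $x_j$ is at least $\tau(K_j)-1$ for some $j\ge1$, and use what remains as the rule.
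\end{compactitem}
Both mechanisms use the payments of Lemma~\ref{le:payments}. We show that both have loss $O(\delta n)$, which proves Theorem~\ref{th:upper}. If $\delta>1/2$, then a constant mechanism has such a loss, so we assume that $\delta\le1/2$.

\subsection{Proof of Lemma~\ref{le:softmax}}

The construction sweeps a threshold $\theta$ over the values. The maximum is, up to a constant, the measure of the thresholds that are exceeded by some alternative. We replace ``exceeded'' by an increasing polynomial $\psi$, and ``some'' by a \emph{concave} polynomial $g$. The concavity of $g$ is what makes the result convex, up to a small error that is corrected at the end.

\paragraph{Two univariate polynomials.} For $0<\beta\le1$ and $\Lambda\ge2$ there is an even non-negative polynomial $\kappa_{\beta,\Lambda}$ of degree $O(\beta^{-1}\log\Lambda)$ that is at most $1$ for $\beta\le|x|\le1$ and at least $\Lambda$ for $|x|\le\beta/2$. Indeed, take $T_d(1+\beta^2-x^2)^2$ for a suitable $d$. In the first range the argument of $T_d$ lies in $[0,1]$. In the second it is at least $1+3\beta^2/4$, where $T_d$ is at least $(1+\beta)^d/2$.

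Let $\mu(u)=\kappa_{\beta,\Lambda}(\sqrt{u/m})$ with $\beta=1/\sqrt m$ and $\Lambda=16m^2/\eta$. This is a polynomial in $u$. For $x\in[0,m]$ define
\[
 g(x)=\frac1Z\int_0^m\min\{x,u\}\,\mu(u)\,du\enspace,\qquad\text{where}\quad Z=\int_0^mu\,\mu(u)\,du\ge\frac\Lambda{32}\enspace.
\]
Since $g''=-\mu/Z$, the function $g$ is a polynomial of degree $O(\sqrt m\log(m/\delta))$. On $[0,m]$ it is concave and non-decreasing, with $g(0)=0$ and $g(m)=1$. As $\mu\le1$ on $[1,m]$, we have $1-g(1)\le m^2/(2Z)\le\eta$. Let $\Gamma=\max\{1,g'(0)\}$, so that $0\le g'\le\Gamma$ on $[0,m]$. A.~Markov's inequality gives $\Gamma\le(\deg g)^2$.

Next, let $\eta'=\eta/(m\Gamma)$. Let $\psi$ be the distribution function on $[-7,7]$ whose density is proportional to $\kappa_{\beta,\Lambda}(x/7)$, now with $\beta=\delta/7$ and $\Lambda=7/(\delta\eta')$. The normalizing integral is at least $\delta\Lambda$, so $\psi'\le\eta'/7$ for $\delta\le|x|\le7$. Hence, $\psi\le\eta'$ on $[-7,-\delta]$ and $\psi\ge1-\eta'$ on $[\delta,7]$. The function $\psi$ is a polynomial of degree $O(\delta^{-1}\log(m/\delta))$.

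\paragraph{The sweep.} For $y\in[-3,3]^m$ let
\[
 S(\theta)=\sum_a\psi(y_a-\theta)\qquad\text{and}\qquad V(y)=\int_{-4}^4g(S(\theta))\,d\theta\enspace.
\]
Then $V$ is a polynomial of degree at most $\deg g\cdot\deg\psi$. We denote its partial derivatives by subscripts. First,
\[
 V_a=\int_{-4}^4g'(S(\theta))\,\psi'(y_a-\theta)\,d\theta\ge0\qquad\text{and}\qquad\sigma:=\sum_aV_a=g(S(-4))-g(S(4))\enspace.
\]
We have $S(-4)\ge m(1-\eta')\ge1$ and $S(4)\le m\eta'=\eta/\Gamma$. Therefore, $1-2\eta\le\sigma\le1$.

Second, for $a\ne a'$ we have $V_{aa'}=\int g''(S)\,\psi'(y_a-\theta)\,\psi'(y_{a'}-\theta)\,d\theta\le0$. Raising all the coordinates of $y$ has the same effect on the integrand of $V_a$ as lowering $\theta$, so the row sums of the Hessian are
\[
 \sum_{a'}V_{aa'}=g'(S(-4))\,\psi'(y_a+4)-g'(S(4))\,\psi'(y_a-4)\ge-\Gamma\eta'\ge-\eta\enspace.
\]
Thus, $\nabla^2V+\eta I$ is symmetric and diagonally dominant with a non-negative diagonal. This gives $\nabla^2V\succeq-\eta I$.

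Third, let $y^*=\max_ay_a$, and call $a$ \emph{bad} if $y_a<y^*-2\delta$. We bound the sum of $V_a$ over the bad alternatives by splitting the integral at $y^*-\delta$. Since $S(y^*-\delta)\ge1-\eta'$ and $g$ is concave, the thresholds below this point contribute at most
\[
 g(S(-4))-g(S(y^*-\delta))\le1-(1-\eta')g(1)\le2\eta\enspace.
\]
For the other thresholds every bad $a$ has $\psi'(y_a-\theta)\le\eta'$, so they contribute at most $8m\Gamma\eta'=8\eta$. The sum is therefore at most $10\eta$.

\paragraph{The correction.} Define
\[
 W(t)=\frac1m\sum_at_a+(1-\delta)V(Pt)+\eta\|Pt\|_2^2\enspace.
\]
The degree is as claimed. Property (a) holds because the gradients of the last two terms lie in the range of $P$. For $t\in[-1,2]^m$ we have $y=Pt\in[-3,3]^m$, and
\[
 Q_a(t)=(1-\delta)V_a(y)+\frac{1-(1-\delta)\sigma}m+2\eta y_a\ge\frac\delta m-6\eta\ge\eta\enspace.
\]
In addition, $\nabla^2W=(1-\delta)P\,\nabla^2V\,P+2\eta P\succeq\eta P$, which proves (b). By the formula for $Q_a$, the bad alternatives have total probability at most $10\eta+(\delta+2\eta)+6\eta m\le3\delta$. For $t\in[0,1]^m$, a bad alternative is within $1$ of the maximum, and any other alternative is within $2\delta$. This proves (c), and completes the proof of the lemma.

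\subsection{Analysis of PSM and TSM}

In both mechanisms $\delta\ge1/n$, and so $\log(m/\delta)\le\log(nm)$.

\begin{lemma}
PSM is $\CC$-IC and has loss at most $5\delta n$.
\end{lemma}
\begin{proof}
The choice of $\delta$ gives $\deg W\le\tau/2$. For every component $K$, the rule is the gradient with respect to $s_K$ of the convex polynomial $nW(s_N/n)$, so Theorem~\ref{th:char} applies. The bound on the loss is property~(c).
\end{proof}

For TSM, the degree of $W$ is at most $D=n/(36\rho)$. Let $w_j=|K_j|/n$, so that $x_j\in[0,w_j]^m$. Let $q(x)$ be the truncated rule, let $E(x)=q(x)-Q(x_0+\dots+x_r)$, and let $\xi=4n\cdot2^{-\tau}$.

\begin{lemma}\label{le:truncation}
If $\tau\ge7\log(nm)$, then $|E_a|\le\xi$ on $\prod_j[0,w_j]^m$ for every $a$.
\end{lemma}
\begin{proof}
We first bound the derivatives of $Q_a$ at a point $t\in[0,1]^m$. If $\|z\|_\infty\le1$, then $|Q_a(t+\lambda z)|\le1$ for $\lambda\in[-1,1]$, by (a) and (b). By V.~Markov's inequality, the $\nu$-th derivative in direction $z$ is at most $D^\nu$ in absolute value. By the polarization formula, the norm of a symmetric $\nu$-linear form is at most $\nu^\nu/\nu!\le3^\nu$ times its norm on the diagonal. Hence,
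\begin{equation}\label{eq:derivatives}
 |\partial_{z_1}\cdots\partial_{z_\nu}Q_a(t)|\le(3D)^\nu\prod_i\|z_i\|_\infty\enspace.
\end{equation}

Let $\nu_j=\tau(K_j)-1$, and let $R_j$ be the operator that keeps only the monomials of degree at least $\nu_j$ in $x_j$. By Taylor's formula, for every polynomial $F$,
\[
 R_jF(x)=\frac1{(\nu_j-1)!}\int_0^1(1-\lambda)^{\nu_j-1}\,\frac{\partial^{\nu_j}}{\partial\lambda^{\nu_j}}F(\lambda x_j,x_{-j})\,d\lambda\enspace.
\]
Apply this formula for all $j$ in a set $J\subseteq\{1,\dots,r\}$. The points at which $Q_a$ is differentiated remain in $[0,1]^m$, so~\eqref{eq:derivatives} gives
\[
 \Big|\Big(\prod_{j\in J}R_j\Big)Q_a\Big|\le\prod_{j\in J}\frac{(3Dw_j)^{\nu_j}}{\nu_j!}\le\prod_{j\in J}\Big(\frac{9Dw_j}{\nu_j}\Big)^{\nu_j}\le\big(2^{1-\tau}\big)^{|J|}\enspace,
\]
where the last inequality holds because $w_j/\nu_j\le2\rho/n$. Finally, $q=\prod_{j\ge1}(1-R_j)\,Q$. Expanding the product yields $|E_a|\le(1+2^{1-\tau})^r-1\le\xi$.
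\end{proof}

\begin{lemma}
If $\tau\ge7\log(nm)$, then TSM is well defined, is $\CC$-IC, and has loss at most $6\delta n$.
\end{lemma}
\begin{proof}
Since $n,m\ge2$ and $\delta\ge1/n$,
\begin{equation}\label{eq:small}
 2mn^3\xi\le\frac8{n^3m^6}\le\frac1{10nm}\le\eta\enspace.
\end{equation}
Split $Q(x_0+\dots+x_r)$ into parts that are homogeneous in each of $x_0,\dots,x_r$. The rule $q$ is the sum of some of these parts, including the constant one. By (a), the coordinates of every non-constant part sum to zero, and so $\sum_aq_a=1$. Also, $q_a\ge\eta-\xi\ge0$. Thus, $q$ is a lottery, and the loss is at most $(5\delta+m\xi)n\le6\delta n$.

Fix $j\ge0$ with $K_j\ne\varnothing$, and let $M$ be the Jacobian of $q$ with respect to $x_j$. The Jacobian of $Q$ is symmetric. This is a polynomial identity, so it holds for every homogeneous part separately, and $M$ is symmetric as well. Since $\sum_aq_a$ is constant, $M$ maps the all-ones vector to zero. Every coordinate of $x_j$ ranges over an interval of length at least $1/n$. By A.~Markov's inequality and Lemma~\ref{le:truncation}, the entries of the Jacobian of $E$ are at most $2nD^2\xi\le2n^3\xi$ in absolute value. By~\eqref{eq:small} its operator norm is at most $\eta$. Together with $\nabla^2W\succeq\eta P$, this shows that $M$ is positive semidefinite on the range of $P$, and therefore on all of $\RR^m$.

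A polynomial map whose Jacobian is symmetric and positive semidefinite on a cube is the gradient of a convex polynomial there. For $j\ge1$ this polynomial has degree at most $\nu_j<\tau(K_j)$. For the agents of $K_0$, convexity is all that is needed. The lemma follows from Theorem~\ref{th:char}.
\end{proof}

\begin{remark}\label{re:budget}
If $\CC$ has at least $\tau$ components, then PSM can be made exactly budget balanced. Its total payment is a polynomial of degree less than $\tau$ in the reports, so each of its monomials is independent of some component. Refunding that monomial to an agent of that component changes no incentive constraint. The same applies to the mechanism PTM of Section~\ref{sec:trees}.
\end{remark}

\section{Lower Bounds on IC Mechanisms}\label{sec:lower}

The \emph{approximate degree} of a Boolean function is the smallest degree of a real polynomial that is within $1/3$ of it on every input. We use two known results. The majority of $\ell$ bits has approximate degree $\Omega(\ell)$~\cite{Paturi}. For every Boolean function, the OR of $r$ copies of it on disjoint inputs has approximate degree $\Omega(\sqrt r)$ times that of the function~\cite[Theorem~1]{BBGK}.

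\begin{theorem}\label{th:lower}
Let $K_1,\dots,K_r$ be any $r\ge1$ distinct non-trivial components of $\CC$, and let $\bar n=\sum_j|K_j|$ and $\bar\tau=\sum_j\tau(K_j)$. Every $\CC$-IC mechanism has loss $\Omega(\bar n\cdot\min\{1,\sqrt m/\bar\tau\})$.
\end{theorem}
\begin{proof}
Let all the agents of $K_j$ have valuation $t^j$, and let the agents outside these components value every alternative at $1/2$. By Theorem~\ref{th:char}, the rule is a polynomial of degree at most $\tau(K_j)-2$ in $t^j$ whenever the other vectors are fixed. Interpolating in $t^1,\dots,t^r$ one after the other shows that it is a polynomial in all of them jointly, with the same degree bounds. Setting $t^1=\dots=t^r=t$, we get a polynomial lottery $Q(t)$ of degree less than $\bar\tau$.

Assume that the loss is at most $\ee\bar n$ for some $0<\ee\le1/6$. By continuity, $\max_at_a-\ip t{Q(t)}\le\ee$ on the closed cube $[0,1]^m$. Let $\ell$ be the largest odd integer that is at most $1/(6\ee)$, and note that $\ell\ge1/(18\ee)$. Given $m-1$ blocks of $\ell$ bits, let $t_a$ be the fraction of ones in block $a$, and let $t_m=1/2$.
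\begin{compactitem}
 \item If no block has a majority of ones, then alternative $m$ is better than every other alternative by at least $1/(2\ell)$. Hence, $1-Q_m(t)\le2\ell\ee\le1/3$.
 \item Otherwise, alternative $m$ is worse than the best one by at least $1/(2\ell)$. Hence, $Q_m(t)\le1/3$.
\end{compactitem}
The vector $t$ is an affine function of the bits, so $1-Q_m(t)$ is a polynomial of degree less than $\bar\tau$ that approximates the OR of $m-1$ majorities. Therefore, $\bar\tau=\Omega(\sqrt m\cdot\ell)=\Omega(\sqrt m/\ee)$.
\end{proof}

In the setting of Theorem~\ref{th:intro-loss} we have $\tau=f$ and $\rho=b/f$, and taking all the components gives $\bar n/\bar\tau=b/f$. If $k=1$, then also $n/\tau=b/f$. Thus, that theorem follows from Theorems~\ref{th:upper} and~\ref{th:lower}.

\section{Facility Location with Multiple Levels of Mediation}\label{sec:trees}

In this section every agent has a private location on a publicly known metric tree, and the center places one facility. The cost of an agent is her distance from the facility plus her payment. A mechanism is $\CC$-IC if no coalition can lower its expected total cost by misreporting. Its \emph{competitive ratio} is the worst case ratio between the expected sum of the distances and the smallest possible sum. This domain is not convex, so Theorem~\ref{th:char} does not apply to it directly. Theorems~\ref{th:ptm}, \ref{th:pmm} and~\ref{th:tree-lower} below together give Theorem~\ref{th:intro-trees}.

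Our mechanisms treat every point of the tree as a separate vote. Root the tree at a fixed point, and let $B_e$ be the set of points whose path to the root passes through the point $e$. Then $\dist(x,y)$ is the total length of the set of points $e$ for which exactly one of $x$ and $y$ is in $B_e$. Let $b_i(e)$ be $1$ if agent $i$ is in $B_e$, and $0$ otherwise. If the facility lies in $B_e$ with probability $\pi(e)$, then her expected distance is the length of the tree minus
\begin{equation}\label{eq:cuts}
 \int\big[b_i(e)\,\pi(e)+(1-b_i(e))(1-\pi(e))\big]\,de\enspace.
\end{equation}
By a \emph{vote} we mean the problem with two alternatives in which agent $i$ has the valuation $(b_i,1-b_i)$ for some $b_i\in\{0,1\}$. A rule for a vote is given by the probability $\pi(b)$ of the first alternative.

\begin{observation}\label{ob:cuts}
Let $(\pi,p)$ be a $\CC$-IC mechanism for a vote. Assume that for all reports the facility lies in $B_e$ with probability $\pi(b(e))$, for all but finitely many $e$. Then charging every agent $i$ the amount $\int p_i(b(e))\,de$ gives a $\CC$-IC mechanism.
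\end{observation}
\begin{proof}
By~\eqref{eq:cuts}, the utility of a coalition is, up to a constant, the integral of its utilities in the votes. A deviation does not help it in any of the votes.
\end{proof}

\subsection{Any Number of Levels}

Call a non-decreasing polynomial $\varphi\colon[0,1]\to[0,1]$ a \emph{smoothed majority} if $\varphi(0)=0$, $\varphi(t)+\varphi(1-t)=1$, and $\varphi$ is convex on $[0,1/2]$. The next lemma uses a kernel of the type used in Jackson's approximation theorem.

\begin{lemma}\label{le:jackson}
For every $\tau\ge3$ there is a smoothed majority $\varphi$ of degree at most $\tau-2$ such that $(1-2t)\varphi(t)\le O(1/\tau)\cdot t$ for all $t\in[0,1/2]$.
\end{lemma}
\begin{proof}
For $\tau\le4$ take $\varphi(t)=t$. Otherwise, let $r$ be the largest odd integer with $6r-3\le\tau-2$. Then $r=\Omega(\tau)$, and $J(y)=(T_r(y)/y)^6$ is an even polynomial. Let $X$ be a random variable on $[-1,1]$ whose density at $x$ is proportional to $\int_{|x|}^1yJ(y)\,dy$. This density is an even polynomial of degree $6r-4$, and it is non-increasing in $|x|$. Hence, $\varphi(t)=\Pr[X\le2t-1]$ is a smoothed majority of degree $6r-3$.

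Since $|T_r(y)|=|\sin(r\arcsin y)|$, we have $J(y)\le\min\{r,1/y\}^6$ on $(0,1]$, and $J(y)\ge(2r/\pi)^6$ on $[0,1/r]$. Therefore,
\[
 \mathbb E|X|=\frac{\int_0^1y^3J(y)\,dy}{2\int_0^1y^2J(y)\,dy}=\frac{O(r^2)}{\Omega(r^3)}=O(1/\tau)\enspace.
\]
For $t\le1/2$ we have $(1-2t)\varphi(t)\le(1-2t)\Pr[\,|X|\ge1-2t\,]\le\mathbb E|X|$. This proves the claim for $t\ge1/4$. For smaller $t$, convexity gives $\varphi(t)\le4t\,\varphi(1/4)\le8t\cdot\mathbb E|X|$.
\end{proof}

Let $\tau$ be, as before, the smallest order of a non-trivial component. The \emph{Polynomial Tree Mechanism (PTM)} uses the polynomial $\varphi$ of Lemma~\ref{le:jackson} as follows:
\begin{compactitem}
 \item Subdivide the edges so that the root and all the reported locations are vertices.
 \item For each vertex $u$, let $t_1,\dots,t_d$ be the fractions of the agents in the parts into which the removal of $u$ splits the tree. Place the facility at $u$ with probability $1-\sum_j\varphi(t_j)$.
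 \item Charge the payments given by Lemma~\ref{le:payments} and Observation~\ref{ob:cuts}.
\end{compactitem}
The Tree Randomized Mechanism of~\cite{BFT} uses a lottery of the same form, with a piecewise linear function in the role of $\varphi$.

\begin{theorem}\label{th:ptm}
For every tree and every coalition structure $\CC$ with $\tau\ge3$, PTM is $\CC$-IC and has a competitive ratio of $1+O(1/\tau)$.
\end{theorem}
\begin{proof}
We first check that the probabilities are non-negative. If every $t_j$ is at most $1/2$, then $\sum_j\varphi(t_j)\le\sum_jt_j\le1$ by convexity. If, say, $t_1>1/2$, then the other fractions sum to at most $1-t_1<1/2$. A convex function that vanishes at $0$ is superadditive, so $\sum_{j>1}\varphi(t_j)\le\varphi(1-t_1)=1-\varphi(t_1)$.

Consider now one side of an edge, which contains $h$ vertices and a fraction $t$ of the agents. In the sum of the probabilities of these vertices, each of the $h-1$ inner edges subtracts $\varphi(t')+\varphi(1-t')=1$ for some $t'$, and the edge itself subtracts $\varphi(1-t)$. The sum is thus $\varphi(t)$. In particular, the probabilities of all the vertices sum to $1$.

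It follows that PTM uses the rule $\pi(b)=\varphi(\sum_ib_i/n)$ in every vote. Let $\Phi$ be an antiderivative of $2\varphi-1$, and let $F(b)=n\Phi(\sum_ib_i/n)$. In a vote, the inner product in condition~(i) of Lemma~\ref{le:payments} equals $(2\pi(b')-1)\sum_i(b_i-b'_i)$, so this condition follows from the convexity of $\Phi$. Condition (ii) holds because $\deg\Phi<\tau$. By Observation~\ref{ob:cuts}, PTM is $\CC$-IC.

Finally, consider an edge that has a fraction $t\le1/2$ of the agents on one side. Wherever the facility is, every point of the edge is on the paths of at least $tn$ agents. Under PTM the expected number of agents that use the edge is $n[t+(1-2t)\varphi(t)]\le(1+O(1/\tau))\cdot tn$.
\end{proof}

\subsection{A Single Level}

With one level of mediators, the discreteness of a vote leaves one free parameter, and this is enough to implement the optimum.

\begin{theorem}\label{th:pmm}
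If the non-singleton coalitions of $\CC$ are disjoint, then there is a deterministic $\CC$-IC mechanism that always picks an optimal location.
\end{theorem}
\begin{proof}
Place the facility at the median closest to the root, which is an optimal location. For all but finitely many $e$, it lies in $B_e$ exactly when more than $n/2$ agents do. By Observation~\ref{ob:cuts} it suffices to implement the majority rule in a vote.

An agent who forms a singleton component needs no payment. Consider a component $K$ with $d\ge2$ agents, so that $\tau(K)=d$. Fix the other reports, and let $j=\sum_{i\in K}b_i$. If the outcome $\pi$ does not depend on $j$, apply Lemma~\ref{le:payments} with $F=(2\pi-1)j$. Otherwise, there is $j_0\in\{0,\dots,d-1\}$ such that $\pi=1$ exactly when $j>j_0$. Let $\lambda=(d-1-j_0)/(d-1)\in[0,1]$, and define $F$ as a function of $j$ by $F(0)=0$ and
\[
 F(j+1)-F(j)=\begin{cases}-1&\text{if }j<j_0\enspace,\\ 2\lambda-1&\text{if }j=j_0\enspace,\\ 1&\text{if }j>j_0\enspace.\end{cases}
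\]
Then $2\pi-1$ is a subgradient of $F$ at every $j$, which is condition (i) of Lemma~\ref{le:payments}.

Write $F$ as a multilinear polynomial in the $d$ bits. Up to its sign, the coefficient of the product of all the bits is $\sum_j(-1)^j\binom{d-1}j(F(j+1)-F(j))$. Adding $1$ to all the increments does not change this sum, so it is twice
\[
 (-1)^{j_0}\binom{d-1}{j_0}\lambda+\sum_{j>j_0}(-1)^j\binom{d-1}j=(-1)^{j_0}\left[\binom{d-1}{j_0}\lambda-\binom{d-2}{j_0}\right]=0\enspace.
\]
Hence, every monomial of $F$ involves fewer than $d$ agents, which is condition (ii).
\end{proof}

\subsection{Lower Bound for Two Levels}

Let $\CC_{f,\ell}$ be the hierarchy in which one top mediator has $f$ subordinate mediators, each representing $\ell\ge f$ agents. Its fan-out is $f$.\footnote{Without money, the argument of~\cite{BFT} rules out a finite ratio for this hierarchy for every $f\ge2$ and $\ell\ge5$. A finite ratio lets the top mediator obtain any location by reporting a unanimous profile, so the mechanism must be optimal. A subordinate mediator can then overturn a narrow majority by misreporting two dissenters among his agents.}

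\begin{theorem}\label{th:tree-lower}
Let the tree be the interval $[0,1]$. Let $f\ge3$ and $\ee=1/(5f)$, or let $f=2$ and let $\ee>0$ be arbitrary. For all large enough $\ell$, no $\CC_{f,\ell}$-IC mechanism has a competitive ratio of $1+\ee$.
\end{theorem}
\begin{proof}
Assume that such mechanisms exist for infinitely many values of $\ell$, and let $n=f\ell$. For $x\in\{0,\dots,\ell\}^f$, consider the profile in which the first $x_j$ agents of mediator $j$ are at $1$ and his other agents are at $0$. Let $\pi(x)$ be the expected location of the facility, and let $U_j(x)$ be the total utility of the agents of mediator $j$. These profiles form a vote, so~\eqref{eq:ic} applies to them.

By the constraint of the top mediator, $\sum_jU_j(x)$ equals $W(\sum_jx_j)$ for some function $W$ that has the subgradient $2\pi(x)-1$ at $\sum_jx_j$. In particular, $W$ is convex and $1$-Lipschitz. Suppose that $x'$ is obtained from $x$ by increasing $x_j$ by one. By~\eqref{eq:ic}, the increments of both $U_j$ and $W$ lie between $2\pi(x)-1$ and $2\pi(x')-1$. Thus, $h_j=U_j-W$ changes by at most $2(\pi(x')-\pi(x))$. These bounds telescope, so $h_j$ changes by at most $2$ under any change of $x_j$ alone. Now take a difference in each of the $f$ variables in the identity
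\[
 (f-1)\,W\Big(\sum_jx_j\Big)=-\sum_jh_j(x)\enspace.
\]
We get $|\Delta_{z_1}\cdots\Delta_{z_f}W(\sum_jx_j)|\le2^{f+1}$ whenever all the $x_j$ and $x_j+z_j$ are in $\{0,\dots,\ell\}$.

Extend $W$ linearly between the integers, and let $w_\ell(t)=(W(nt)-W(0))/n$. By the Arzel\`a--Ascoli theorem, a subsequence of these functions converges uniformly on $[0,1]$ to a convex function $w$. The bound $2^{f+1}$ does not depend on $\ell$, so the $f$-th differences of $w$ vanish near every point of $(0,1)$. By Observation~\ref{ob:frechet}, $w$ is a polynomial of degree less than $f$.

When convex functions converge to a differentiable limit, their subgradients converge to its derivative. Hence, along profiles in which the fraction of the agents at $1$ tends to $t\in(0,1)$, the value $\pi$ tends to $\varphi(t)=(w'(t)+1)/2$. This is a polynomial of degree at most $f-2$ with values in $[0,1]$. The competitive ratio implies
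\[
 (1-2t)\,\varphi(t)\le\ee t\qquad\text{and}\qquad(1-2t)\,(1-\varphi(1-t))\le\ee t\qquad\text{for }0<t<1/2\enspace.
\]
If $f=2$, then $\varphi$ is constant, and letting $t\to0$ shows that it equals both $0$ and $1$. If $f\ge3$, then $t=1/2-\ee$ gives $\varphi(1/2-\ee)\le1/4$ and $\varphi(1/2+\ee)\ge3/4$. So $\varphi'\ge1/(4\ee)=5f/4$ somewhere in $[1/4,3/4]$. However, Bernstein's inequality bounds $\varphi'$ on this interval by $2(f-2)/\sqrt3<5f/4$, a contradiction.
\end{proof}

\section{Conclusion}

With money, strategic mediators restrict a public decision in exactly one way beyond the usual convexity: they bound the degree of the rule. The bound is set by the narrowest point of the hierarchy and not by its depth. This allows nearly efficient decisions in wide organizations of any depth, and it ties the remaining loss to known quantities of approximation theory.

Several questions remain open. Our bounds on the loss differ by a factor of $\log^2(nm)$, and they are further apart when there are many top mediators of less than logarithmic fan-out. It would be useful to know how small the payments can be, and what is achievable when participation is voluntary. Finally, the display advertising problem raised in~\cite{BFT} concerns private goods, where different agents care about different parts of the outcome. Lemma~\ref{le:payments} still applies there, but the rule need not depend on the valuations only through their sum, and we do not know the optimal loss.

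\appendix
\section{Missing Proofs of Section~\ref{sec:model}}\label{ap:missing}

\begin{proof}[Proof of Observation~\ref{ob:fanout}]
Let $f$ be the fan-out of $K$. The children of a non-singleton coalition partition it. Thus, a coalition $C$ with children $C_1,\dots,C_f$ gives the relation $\one_C-\sum_j\one_{C_j}=0$, whose coefficients sum to $1-f\ne0$. One agent from every child hits this relation, so $\tau(K)\le f$.

Conversely, let $|H|<f$. The component $K$ is itself a coalition. We assign numbers to the coalitions from the top down, starting with $1$ for $K$. Suppose that a non-singleton coalition $C$ has received its number. It has at least $f$ children, so some child $C'$ is disjoint from $H$. Give $1$ to every other child, and give $C'$ the amount that makes the numbers of the children sum to the number of $C$. The numbers of the singletons form a vector $\alpha^H$ for which $\alpha^H(C)$ is the number of $C$, and this is $1$ whenever $C$ intersects $H$. By Observation~\ref{ob:shares}, $H$ hits no relation.
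\end{proof}

\begin{proof}[Proof of Observation~\ref{ob:convex}]
Restrict the two functions to a closed segment in the domain. Both restrictions are Lipschitz. Wherever both are differentiable, their derivatives equal the inner product of the common subgradient with the direction of the segment. Hence, their difference is a Lipschitz function whose derivative vanishes almost everywhere, and so it is constant.
\end{proof}

\begin{proof}[Proof of Observation~\ref{ob:frechet}]
Convolve $W$ with a smooth probability density of small support. The result is smooth and satisfies the same identities in a fixed ball around $x^0$. Dividing by the lengths of the $z_j$ and letting them tend to zero shows that all its derivatives of order $\tau$ vanish, so it is a polynomial of degree less than $\tau$ in that ball. As the support shrinks, these polynomials converge uniformly to $W$. They lie in a finite dimensional space, which therefore contains the restriction of $W$ to the ball.
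\end{proof}

\end{document}
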